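\documentclass[number,sort&compress]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathsf{s}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Zero-sum subsequences of length $2m$ in $\Z_2^d$ for large $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\s_{2m}(\Z_2^d)$ be the least $n$ for which any $n$ elements of $\Z_2^d$, repetitions allowed, include $2m$ with sum zero. Fix $\varepsilon>0$ and let $m$ be large. For even $m$ we determine this constant whenever $d\le(4-\varepsilon)m$. For odd $m$ we determine it when $d\le3m$, and to within $2$ when $d\le(4-\varepsilon)m$. This proves two conjectures of Sidorenko for all sufficiently large $m$. The formula for even $m$ fails if $4$ is replaced by a larger number.
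\end{abstract}

\maketitle

\section{Introduction}

For a finite abelian group $G$ and a multiple $r$ of its exponent, the generalized Erd\H{o}s--Ginzburg--Ziv constant $\s_r(G)$, introduced by Gao \cite{Gao}, is the least $n$ for which any $n$ elements of $G$, repetitions allowed, include $r$ with sum zero. We study $G=\Z_2^d$ and write $\s_{2m}(d)$ for $\s_{2m}(\Z_2^d)$.

Sidorenko \cite{Sid} found $\s_{2m}(d)$ for $d\le2m+1$ and conjectured that
\begin{align}
\s_{2m}(d)&=d+2m+1 &&\text{for even $m$ and }\ 2m+1\le d\le3m-1,\label{c:even}\\
\s_{2m}(d)&=2d+3 &&\text{for odd $m$ and }\ 2m+1\le d\le3m.\label{c:odd}
\end{align}
He checked $m=3$ and $m=4$ by computer. For large $m$, no value with $d>2m+1$ appears to have been known (see also \cite{Sid2}).

We prove both conjectures for all sufficiently large $m$, and we treat the wider range $d\le(4-\varepsilon)m$. The main tool is a theorem on gaps between the weights of an arbitrary binary linear code of rate above $1/3$.

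Sections~\ref{s:codes} and~\ref{s:forb} contain the facts about codes that we need, and Section~\ref{s:egz} relates them to $\s_{2m}(d)$. The results are stated in Section~\ref{s:sum}. We develop the main tool in Section~\ref{s:tool} and prove the results in Section~\ref{s:proofs}.

\section{Linear binary codes}\label{s:codes}

All codes are binary and linear; see \cite{MS} for background. We identify a vector with its set of nonzero coordinates, so $|x|$ is its weight. A vector is \emph{doubly-even} or \emph{singly-even} if its weight is $0$ or $2$ modulo $4$, respectively. A code is even (doubly-even) if all its words are. Its \emph{support} is the union of its words, and its \emph{redundancy} is its length minus its dimension. A vector \emph{splits} a pair of coordinates if it contains exactly one of them.

Each coordinate is a linear functional on the code. This defines the rank $\rk X$ of a set of coordinates, independent sets, and \emph{information sets} (maximal independent sets). A \emph{class} is a maximal set of coordinates in the support that are equal as functionals. Given an information set $I$, the \emph{row} of $i\in I$ is the word that meets $I$ in $\{i\}$. The \emph{column} of a coordinate $e$ is the set of $i\in I$ whose rows contain $e$.

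In the subcode that vanishes on $B$, the rank of $X$ is $\rk(X\cup B)-\rk B$, its rank \emph{modulo} $B$. \emph{Shortening} on an independent set $B$ means passing to this subcode and deleting $B$. It preserves the redundancy.

Put $\rho_j=2^{j-1}/(2^j-1)$. These numbers decrease to $1/2$. A linear functional on $\F_2^j$ equals $1$ on at most a fraction $\rho_j$ of the nonzero vectors. So a code of length $n$ and dimension $j$ has a nonzero word of weight at most $\rho_jn$ (the Plotkin bound).

Let $N(d,2m+1)$ be the largest length of a code with redundancy $d$ and distance at least $2m+1$. By the Griesmer bound, such a code of dimension $j$ satisfies
\begin{equation}\label{e:gri}
\sum_{i=0}^{j-1}\lfloor 2m/2^i\rfloor\le d .
\end{equation}
Let $h(d)$ be the largest $j$ satisfying \eqref{e:gri}. For example, $h(d)=1$ if $2m\le d<3m$. For $2m\le d\le(4-\varepsilon)m$ and large $m$, the number $h(d)$ is bounded in terms of $\varepsilon$. In any fixed dimension the Griesmer bound is attained for all large distances \cite{BM}. Hence, in this range,
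\begin{equation}\label{e:h}
N(d,2m+1)=d+h(d),\qquad 2m>\rho_{h(d)+1}\,d .
\end{equation}
The inequality holds because \eqref{e:gri} fails for $j=h(d)+1$.

We also use three standard facts.

\emph{Edmonds' theorem} \cite{Edm}. A family of vectors is a union of $\ell$ independent sets if and only if $|X|\le\ell\rk X$ for every subfamily $X$.

\emph{Delsarte's bound} \cite{Del}. If a code $L$ has $t$ distinct nonzero weights, then every coset of $L^\perp$ contains a vector of weight at most $t$.

\emph{Polynomials of low degree.} The set where a nonzero polynomial of degree at most $t$ on $\F_2^k$ equals $1$ has density at least $2^{-t}$, and comes within Hamming distance $t$ of every point. If $Q$ is a power of $2$, the indicator of $|x|\equiv w\pmod Q$ has degree less than $Q$, since the binary digits of $|x|$ are the residues of $\binom{|x|}{2^i}$ modulo $2$. So this congruence holds on at least a fraction $2^{-Q}$ of any affine subspace on which it has a solution.

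\section{Codes without a forbidden weight}\label{s:forb}

Let $R_{2m}(n)$ be the least redundancy of a code of length $n$ with no word of weight $2m$. Enomoto, Frankl, Ito and Nomura \cite{EFIN} determined it for $n\le4m$, and Sidorenko \cite{Sid} for $n\le4m+2$ (for $n\le 4m+6$ when $m$ is odd). Bassalygo, Cohen and Z\'emor \cite{BCZ} found its growth for fixed $m$. Codes with forbidden weights also govern certain odd-Ramsey numbers \cite{BDLP}.

The next lemma restates the binormal form of \cite{EFIN}.

\begin{lemma}\label{l:bin}
Let $C$ be an even code of length $n\ge2d+1$ and redundancy $d+1$. There are $d$ disjoint pairs of coordinates that form a basis of the even vectors modulo $C$. Consequently, every coset of $C$ contains all weights of its parity between $d$ and $n-d$.
\end{lemma}

\begin{proof}[\bf Proof]
If $n$ is even, shorten on one coordinate. So we may assume that $n$ is odd. Lemma~2.2 of \cite{EFIN} states that a $d\times n$ matrix of rank $d$ with even rows, where $n>2d$ is odd, can be transformed by row operations and a column permutation so that columns $2i-1$ and $2i$ sum to the $i$th unit vector, for every $i\le d$. Apply it to a basis of the even words of $C^\perp$. To obtain weight $t$ in a given coset, take any $t-d$ unpaired coordinates and a suitable coordinate from each pair.
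\end{proof}

\section{Generalized Erd\H{o}s--Ginzburg--Ziv constants}\label{s:egz}

The zero-sum subsequences of a sequence over $\Z_2^d$ form a code of redundancy at most $d$, and every such code arises in this way. Thus $\s_{2m}(d)>n$ if and only if $R_{2m}(n)\le d$.

Two constructions give lower bounds. Take the columns of a parity-check matrix of a code with distance at least $2m+1$, together with $2m-1$ zeros. This shows that
\begin{equation}\label{e:low1}
\s_{2m}(d)\ge N(d,2m+1)+2m .
\end{equation}
The doubling construction of \cite[Theorems 5.1, 5.2 and 5.4]{Sid} gives
\begin{equation}\label{e:low2}
\s_{2m}(d)\ge2N(d-1,2m+1)+3\qquad\text{for odd }m .
\end{equation}
Conjecture 4.6 of \cite{GHPS} predicts equality in \eqref{e:low1}. Sidorenko \cite{Sid} proved it for $m=2$, disproved it for odd $m\ge3$, and suggested that it holds for all even $m$.

\section{Summary of results}\label{s:sum}

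\begin{theorem}\label{t:even}
For every $\varepsilon>0$, all sufficiently large even $m$, and $2m\le d\le(4-\varepsilon)m$,
\[
\s_{2m}(d)=N(d,2m+1)+2m=d+2m+h(d).
\]
\end{theorem}

\begin{theorem}\label{t:odd}
For every $\varepsilon>0$, all sufficiently large odd $m$, and $2m+1\le d\le(4-\varepsilon)m$,
\[
2d+2h(d-1)+1\le\s_{2m}(d)\le2d+2h(d-1)+3 .
\]
If $d\le3m$, the lower bound is exact, that is, $\s_{2m}(d)=2d+3$.
\end{theorem}

\begin{corollary}
For all sufficiently large $m$, conjectures \eqref{c:even} and \eqref{c:odd} hold. Moreover,
\[
R_{2m}(n)=\begin{cases}
n-2m,&\text{if $m$ is even and }4m\le n\le5m,\\
\lceil n/2\rceil-1,&\text{if $m$ is odd and }4m+3\le n\le6m+2 .
\end{cases}
\]
\end{corollary}

The constant $4$ in Theorem~\ref{t:even} is best possible. In particular, Conjecture 4.6 of \cite{GHPS} also fails for infinitely many even $m$.

\begin{theorem}\label{t:sharp}
Let $\delta>0$ be small enough, let $m$ be large and not divisible by $3$, and let $d=2\lceil(2+\delta)m\rceil$. Then $\s_{2m}(d)>N(d,2m+1)+2m$.
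\end{theorem}

Two things are left open. We do not estimate how large $m$ must be, so \eqref{c:even} and \eqref{c:odd} are not proved here for every $m$. We also do not know whether the lower bound in Theorem~\ref{t:odd} remains exact for $d>3m$.

Several ingredients of the proofs come from elsewhere. Lemma~\ref{l:box} is a form of the Cauchy--Schwarz argument of Gowers \cite{Gow} and Green and Tao \cite{GT}. Controlling the weight through an information set goes back to Prange \cite{Pra}. Lemma~\ref{l:crit} is close in spirit to Kneser's theorem for codes, due to Mirandola and Z\'emor \cite{MZ}.

\section{Finding a vector of prescribed weight}\label{s:tool}

From now on we work with an infinite sequence of instances in which the length $n$ tends to infinity. The target weight $w$ depends on the instance. The words \emph{constant} and \emph{bounded} refer to this sequence. Conclusions are meant for large $n$, and we pass to subsequences when convenient.

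For a code $D$, let $\nu(D)$ be the number of its classes plus $|\supp D|$. If passing to a subcode lowers $\nu$ by $t$, then the support loses at most $t$ coordinates and all but $2t$ classes remain classes.

Call $D$ \emph{$K$-regular} if every subcode of codimension $t$ has $\nu\ge\nu(D)-Kt$. Then $|X|\le K\rk X$ for all $X\subseteq\supp D$, so classes have size at most $K$. Every code has a $K$-regular subcode of codimension at most $2n/K$: choose a subcode minimizing $\nu+K\cdot\mathrm{codim}$.

Call $S$ \emph{stable} if for every $\alpha>0$ there is $c>0$ such that all subcodes of codimension at most $cn$ have $\nu\ge\nu(S)-\alpha n$. Subcodes of bounded codimension in a stable code are stable.

Along a subsequence, every code has a stable subcode of codimension $o(n)$. Indeed, let $f_n(i)$ be the least value of $\nu/n$ on subcodes of codimension at most $n/i$. We may assume that $f_n(i)\to f(i)$ for every $i$. The numbers $f(i)$ increase to a limit $f$. Let $i_n\to\infty$ so slowly that $f_n(i_n)\to f$, and take a subcode attaining $f_n(i_n)$.

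For a set $\Lambda$ of coordinates, put
\[
F_\Lambda(x)=|x\setminus\Lambda|+|\Lambda|/2 .
\]
The average weight in a coset $x+D$ is $F_{\supp D}(x)$. The aim of this section is the following theorem.

\begin{theorem}\label{t:tool}
Let $\alpha,\beta>0$ be constants. Let $S$ be a stable code with an information set $I$, and let $S_0\subseteq S$ be a subcode with $3\dim S_0-|\supp S_0|\ge\alpha n$. Then there are a set $\Lambda\subseteq\supp S$ with $|\Lambda\cap I|\le\beta n$, a subcode $S_1\subseteq S$ of bounded codimension, and a constant $\gamma>0$ with the following property.

Let $x\in\F_2^n$ split no two-element class of $S$ contained in $\supp S_0$. Suppose that $x+S_1$ contains a vector of weight congruent to $w$ modulo $4$, and a vector $y$ with
\[
F_\Lambda(x)\le w\le F_\Lambda(y)+\gamma n .
\]
Then $x+S$ contains a vector of weight $w$.
\end{theorem}

Lemma~\ref{l:llt} shows that a coset of a suitable regular code attains the weight $w$ once its average weight is close to $w$ and it has the right residue modulo a power of $2$. Lemma~\ref{l:seed} provides the regular code, Lemma~\ref{l:coarse} the average, and Lemma~\ref{l:res} the residue.

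The Gowers norm of a function $G$ on a coset $A$ of $D$ is defined by
\[
\|G\|_{U^\ell}^{2^\ell}=\E\prod_{\omega\in\{0,1\}^\ell}\mathcal C^{|\omega|}G(u+\omega_1z_1+\dots+\omega_\ell z_\ell).
\]
Here $u\in A$ and $z_i\in D$ are uniform and independent, and $\mathcal C$ is complex conjugation. For a set $X$ of coordinates, direct calculation gives
\begin{equation}\label{e:norm}
\bigl\|e^{i\theta|u\cap X|}\bigr\|_{U^\ell}^{2^\ell}
=\E\cos\Bigl(2^{\ell-1}\theta\sum_{e\in X\cap z_1\cap\dots\cap z_\ell}(-1)^{u_e}\Bigr).
\end{equation}
The norm is multiplicative over sets $X$ whose ranks add.

\begin{lemma}\label{l:box}
Suppose that $\supp D\setminus B$ is a union of $\ell$ sets $P_i$ with $\rk(B\cup P_i)=\rk B+\rk P_i$. Let $G$ be a function on a coset $A$ of $D$ that depends only on the coordinates in $B$. If $|f_e|\le1$ for all $e$, then
\[
\Bigl|\E_{u\in A}\,G(u)\prod_{e\notin B}f_e(u_e)\Bigr|\le\|G\|_{U^\ell}.
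\]
\end{lemma}

\begin{proof}[\bf Proof]
The subcode $H_i$ that vanishes on $P_i$ has the same restriction to $B$ as $D$. Replace $u$ by $u+z_1+\dots+z_\ell$ with uniform $z_i\in H_i$. For fixed $u$, each factor $f_e$ is independent of some $z_i$. Apply the Cauchy--Schwarz inequality once for each $i$, duplicating $z_i$ and discarding the factors independent of it. This bounds the $2^\ell$th power of the average by $\|G\|_{U^\ell}^{2^\ell}$.
\end{proof}

\begin{lemma}\label{l:llt}
Let $K$ be a constant positive integer, $Q=2^{4K}$, and $D$ a $K$-regular code. Let $x$ be constant on each of at least $n/K$ classes of $D$ of size at most $2$. If
\[
|x|\equiv w\pmod Q\qquad\text{and}\qquad|F_{\supp D}(x)-w|\le n/(20K^2),
\]
then $x+D$ contains a vector of weight $w$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $\mathcal G$ be the given family of classes, and put $\ell=4K$.

\emph{Step 1: a partition.} In this step we regard each class as one functional. Call $B\subseteq\mathcal G$ \emph{admissible} if the classes outside $B$ can be divided into $\ell$ sets $P_i$ with every $B\cup P_i$ independent. The empty set is admissible by Edmonds' theorem. Let $B$ be a maximal admissible set and $t=|B|$. We claim that $t\ge n/(4K^2)$.

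Write $\rk_B$ for rank modulo $B$. Choose a set $Z$ of classes outside $B$ that maximizes $|Z|-2K\rk_BZ$. Then $2K\rk_BZ\le|Z|\le K(\rk_BZ+t)$, so $\rk(B\cup Z)\le2t$. If the claim fails, regularity gives $e\in\mathcal G$ that is still a class in the subcode vanishing on $B\cup Z$.

Let $\rk'$ denote rank in that subcode, and let $Y$ be a nonempty set of classes outside $B\cup Z\cup\{e\}$. The choice of $Z$ gives $|Y|\le2K\rk'Y$, and the choice of $e$ then gives $\rk'(Y\cup\{e\})\ge2$. Hence $|Y|\le\ell\,(\rk'(Y\cup\{e\})-1)$. So these classes form $\ell$ sets $Y_i$, each independent modulo $B\cup Z\cup\{e\}$. The sets $(Z\cap P_i)\cup Y_i$ show that $B\cup\{e\}$ is admissible, a contradiction.

\emph{Step 2: centering.} Divide $B$ into halves $B_1$ and $B_2$, and let $D_1$ be the subcode that vanishes on $B_1$. No other class of $D$ vanishes on $D_1$. Each class of $D_1$ contains at most one member of each $P_i$, so it has at most $\ell K$ coordinates.

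The cosets of $D_1$ in $x+D$ correspond to the values on $B_1$. Changing one value changes the average weight by at most $2$, and these averages reach at least $|B_1|/2$ on both sides of $F_{\supp D}(x)$. So one of them is within $2$ of $w$. Extend $B_1$ to an information set of $D$. By the fact on polynomials, changing at most $Q$ of the values gives a coset $A$ that also contains a weight congruent to $w$ modulo $Q$.

Let $u$ be uniform in $A$. Then $\E|u|=w+O(1)$ and $\Pr(|u|\equiv w\bmod Q)\ge2^{-Q}$.

\emph{Step 3: Fourier inversion.} Let $X$ be the weight of $u$ on the classes in $B_2$, and put $W=|u|-X+\E X-w$. Distinct classes of $D_1$ are pairwise independent random bits and have bounded size, so $\E W^2=O(n)$. The variable $X$ is a sum of independent terms, and we may assume that $\operatorname{Var}X/n\to\sigma^2>0$.

Put $\varphi(\theta)=\E e^{i\theta(|u|-w)}$. By \eqref{e:norm}, for a class in $B_2$ of size $a\in\{1,2\}$ the $2^\ell$th power of the norm is
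\[
1-2^{1-\ell}\sin^2(2^{\ell-2}a\theta)\le1-2^{-1-\ell}\sin^2(Q\theta/2).
\]
Lemma~\ref{l:box} therefore gives a constant $c>0$ such that
\begin{equation}\label{e:decay}
|\varphi(\theta)|\le\exp\bigl(-cn\sin^2(Q\theta/2)\bigr).
\end{equation}

Fix $\theta_0\in(2\pi/Q)\Z$ and a real number $\tau$, and put
\[
g=e^{i\tau(X-\E X)/\sqrt n}-e^{-\sigma^2\tau^2/2}.
\]
The values of one class at the $2^{\ell+1}$ points $u+\sum\omega_iz_i$ are pairwise independent, and different classes in $B_2$ are independent. By the multivariate central limit theorem, the values of $(X-\E X)/\sqrt n$ at these points converge to independent normal variables. Hence $\|g\|_{U^{\ell+1}}\to0$.

Multiplying $g$ by $e^{i\theta_0X}$ does not change this norm, because the alternating sum of $X$ over these points is divisible by $2^\ell=Q$. Lemma~\ref{l:box}, with $P_{\ell+1}=\emptyset$, now gives
\[
\varphi(\theta_0+\tau/\sqrt n)=e^{-\sigma^2\tau^2/2}\,\E\bigl[e^{i\theta_0(|u|-w)}e^{i\tau W/\sqrt n}\bigr]+o(1).
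\]
Integrate over $|\tau|\le\pi\sqrt n/Q$ and sum over $\theta_0$ modulo $2\pi$. By \eqref{e:decay} and dominated convergence,
\[
\sqrt n\,\Pr(|u|=w)=\frac{Q}{\sigma\sqrt{2\pi}}\,
\E\bigl[\mathbf 1_{|u|\equiv w\ (\mathrm{mod}\ Q)}\,e^{-W^2/(2\sigma^2n)}\bigr]+o(1).
\]
The congruence has probability at least $2^{-Q}$, and $\E W^2=O(n)$. By Chebyshev's inequality, the expectation is bounded away from zero.
\end{proof}

\begin{lemma}\label{l:seed}
Let $\alpha,\beta>0$ be constants, and let $S$ be stable with an information set $I$. Let $\mathcal G$ be a family of at least $\alpha n$ classes of $S$ that meet $I$. For some constant $K$ there is a $K$-regular subcode $D$ such that $|I\cap\supp D|\le\beta n$ and at least $n/K$ members of $\mathcal G$ are classes of $D$.
\end{lemma}

\begin{proof}[\bf Proof]
We may assume that $\beta\le\alpha$. Take the rows corresponding to $\lfloor\beta n/2\rfloor$ members of $\mathcal G$. Let $D_1$ be a $K_1$-regular subcode of their span of codimension at most $2n/K_1$, where $K_1=\lceil10/\beta\rceil$. At least $\beta n/4$ of these members remain independent on $D_1$, and so lie in distinct classes of $D_1$.

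Let $c\le\beta/(2K_1)$ be a small positive constant and $t=\lfloor cn\rfloor$. By stability we can choose successively such members $G_1,\dots,G_t$, lying in classes $X_1,\dots,X_t$ of $D_1$, so that $G_i$ is a class of the subcode of $S$ vanishing on $X_1\cup\dots\cup X_{i-1}$. The set $X=\bigcup X_i$ has size at most $\beta n/2$. Add at most $|X|$ rows to $D_1$ to get a code $D_2$ with the same restriction to $X$ as $S$. Then $|I\cap\supp D_2|\le\beta n$.

Let $D\subseteq D_2$ be $K$-regular of codimension $r\le2n/K$. All but $2K_1r$ of the $X_i$ are classes of $D\cap D_1$. For such $i$, either $G_i$ is a class of $D$, or some $e_i\in G_i$ and $f_i\in X_i\setminus G_i$ are equal on $D$. The order of our choices makes the functionals $e_i+f_i$ linearly independent on $S$, hence on $D_2$. So there are at most $r$ of them. Thus at least $t-(2K_1+1)r$ of the $G_i$ are classes of $D$. This exceeds $n/K$ if $K$ is large.
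\end{proof}

\begin{lemma}\label{l:coarse}
Let $0<\gamma<1$ be a constant and $Q$ a constant power of $2$. Let $S$ be a code with an information set $I$, and let $\Lambda_0$ be a set of coordinates. There are a set $\Lambda$ with $\Lambda_0\subseteq\Lambda\subseteq\Lambda_0\cup(\supp S\setminus I)$ and a subcode $S_1$ of bounded codimension with the following property.

Suppose that $x+S_1$ contains a vector of weight congruent to $w$ modulo $Q$, and a vector $y$ with $F_\Lambda(x)\le w\le F_\Lambda(y)+\gamma n$. Then some $u\in x+S$ satisfies $|u|\equiv w\pmod Q$ and $|F_{\Lambda_0}(u)-w|\le4\gamma n$.
\end{lemma}

\begin{proof}[\bf Proof]
Identify $S$ with $\F_2^I$, and each coordinate with its column. Put $\eta=\gamma^22^{-Q-2}$. Given a subspace $\Gamma\subseteq\F_2^I$ and $b\ge1$, let $\|e\|=\min_{f\in\Gamma}|e+f|$. Call a coordinate $e\notin\Lambda_0$ \emph{short} if $\|e\|\le b$, and \emph{long} otherwise. Put $p=\eta/(b|\Gamma|)$, and choose the least integer $b'\ge b$ with $|\Gamma|(1-2p)^{b'}\le\eta$.

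Start with $\Gamma=0$ and $b=1$. If some long $e$ satisfies $\|e+f\|\le b'$ for at least $\eta n$ long coordinates $f$, adjoin $e$ to $\Gamma$ and replace $b$ by $b'$. This makes at least $\eta n$ more coordinates short. So the process stops with $\dim\Gamma\le1/\eta$ and $b$ bounded. Let $\Lambda$ consist of $\Lambda_0$ and the long coordinates.

For each short $e$, fix $e^*\in e+\Gamma$ with $|e^*|\le b$. Put $\delta=\gamma/(Q+1/\eta+1)$, and call $i\in I$ \emph{heavy} if it lies in more than $\delta n$ of the $e^*$. There are at most $b/\delta$ heavy elements. Let $S_1$ consist of the words of $\Gamma^\perp$ that vanish on them.

For $z\in\F_2^I$ vanishing on the heavy elements, put
\[
F^*(z)=|\{e\text{ short}:\ x_e+e^*\cdot z=1\}|+|\Lambda|/2 .
\]
If $z\in S_1$, this equals $F_\Lambda(x+z)$. Changing one entry of $z$ changes $F^*$ by at most $\delta n$. Walking from $0$ to $x+y$, we find $z$ with $|F^*(z)-w|\le(\gamma+\delta)n$. The conditions $z\in S_1$ and $|x+z|\equiv w\pmod Q$ are expressed by a nonzero polynomial of degree at most $Q+1/\eta$ in the entries that are not heavy. Changing at most that many entries, we obtain $x'\in x+S_1$ with
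\[
|x'|\equiv w\pmod Q,\qquad|F_\Lambda(x')-w|\le2\gamma n .
\]

Let $\xi\in\F_2^I$ have independent entries, each equal to $1$ with probability $p$. Condition on the event $\xi\in\Gamma^\perp$, which has probability $|\Gamma|^{-1}\sum_{f\in\Gamma}(1-2p)^{|f|}\ge1/|\Gamma|$. Put $u=x'+\xi$. The law of $\xi$ is a mixture of uniform distributions on subspaces, so $|u|\equiv w\pmod Q$ with probability at least $2^{-Q}$.

Each short coordinate of $\xi$ equals $1$ with probability at most $bp|\Gamma|=\eta$. For long $e$ and $f$,
\[
\bigl|\E(-1)^{u_e+u_f}\bigr|\le|\Gamma|(1-2p)^{\|e+f\|},
\]
so the second moment of $\sum_{e\text{ long}}(-1)^{u_e}$ is at most $2\eta n^2$. By the inequalities of Markov and Chebyshev, $|F_{\Lambda_0}(u)-F_\Lambda(x')|\le2\gamma n$ except with probability at most $2\eta/\gamma^2<2^{-Q}$. Hence the required $u$ exists.
\end{proof}

\begin{lemma}\label{l:crit}
Let $C$ be a code on a coordinate set $X$, with $|X|=3\rk X-1$ and $|Y|<3\rk Y$ for all nonempty $Y\subseteq X$. If some class of $C$ is a single coordinate $e$, then there are three words, not necessarily distinct, whose intersection has odd size.
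\end{lemma}

\begin{proof}[\bf Proof]
Suppose not. Then the restriction of $C$ to any word $z$ is self-orthogonal, so $2\rk z\le|z|$.

Apply Edmonds' theorem to $X$ with an extra copy of $e$. This partitions $X$ into sets $A,B_2,B_3$ such that $e\notin A$ and $A\cup\{e\}$, $B_2$, $B_3$ are information sets. With respect to $A\cup\{e\}$, let $z$ be the row of $e$ and $z'$ the row of some $a\in A$. Since $z\cup z'\subseteq\{a\}\cup B_2\cup B_3$, we have $|z\cup z'|\le2\rk(z\cup z')+1$. By submodularity,
\[
2\rk(z\cap z')\le|z|+|z'|-|z\cup z'|+1=|z\cap z'|+1 .
\]
As $|z\cap z'|$ is even, $2\rk(z\cap z')\le|z\cap z'|$. The same argument with $z+z'$ in place of $z'$ gives $2\rk(z\setminus z')\le|z\setminus z'|$. Also $|z|\le2\rk z$, because $z\subseteq B_2\cup B_3$.

Hence $\rk(z\cap z')+\rk(z\setminus z')\le\rk z$. So the restriction of $C$ to $z$ is the direct sum of its restrictions to these two sets, and is closed under setting the coordinates in $z'$ to zero. Apply this to the word $z$ for every $a\in A$ in turn. What remains is the set of coordinates with column $\{e\}$, which is $\{e\}$. A self-orthogonal code has no word of weight $1$, a contradiction.
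\end{proof}

\begin{lemma}\label{l:res}
Let $S$, $S_0$ and $x$ be as in Theorem~\ref{t:tool}. Let $S_1\subseteq S$ have bounded codimension, and let $Q\ge4$ be a constant power of $2$. If $x+S_1$ contains a weight congruent to $w$ modulo $4$, then it contains one congruent to $w$ modulo $Q$.
\end{lemma}

\begin{proof}[\bf Proof]
The congruence modulo $4$ holds on at least a fraction $2^{-4}$ of $x+S_1$. By Fourier inversion modulo $Q$, it suffices to show that $\E_{u\in x+S_1}e^{i\theta|u|}\to0$ whenever $Q\theta\in2\pi\Z$ and $4\theta\notin2\pi\Z$. Fix such a $\theta$ and a large constant $L$.

Suppose that three words of a code have odd intersection inside a set $X$. A nonzero trilinear form over $\F_2$ equals $1$ with probability at least $1/8$. So by \eqref{e:norm}, on every coset of that code,
\begin{equation}\label{e:gain}
\bigl\|e^{i\theta|u\cap X|}\bigr\|_{U^3}\le1-c,
\end{equation}
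where $c>0$ depends only on $Q$.

On subsets of the support of a code, consider the submodular function $\delta(X)=3\rk X-|X|$. Call the code \emph{reduced} if $\delta\ge1$ on all nonempty sets. Its classes then have size at most $2$. Call $B$ \emph{closed} if $\delta(Y)\ge\delta(B)$ for all $Y\supseteq B$. By Edmonds' theorem modulo $B$, Lemma~\ref{l:box} applies to a closed set with $\ell=3$.

For closed $B$, submodularity gives a largest set $\overline B\supseteq B$ with $\delta(\overline B)=\delta(B)$. The subcode that vanishes on $\overline B$ is reduced, and its function is $\delta(\,\cdot\cup\overline B)-\delta(B)$. Take for $B$ a minimizer of $\delta$ in $S_0\cap S_1$. We obtain a reduced code $D\subseteq S_0\cap S_1$ with $\delta(\supp D)\ge\alpha n-O(1)$.

\emph{Step 1.} In $D$, choose an independent closed set $B$ that is maximal subject to $|B|\le L$. If $|B|=L$, then Lemma~\ref{l:box} and \eqref{e:gain} bound the average on every coset of $D$ by $(1-c)^L$.

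Otherwise, pass to the subcode $D'$ that vanishes on $\overline B$. For $e\notin\overline B$, the set $B\cup\{e\}$ is independent but not closed, so some $Y\supseteq B\cup\{e\}$ has $\delta(Y)\le\delta(B)+1$. Submodularity gives $\delta(Y\cup\overline B)\le\delta(B)+1$. Thus, in $D'$, every coordinate of the support lies in a set with $\delta=1$.

\emph{Step 2.} In $D'$, start with the closed set $B=\emptyset$. If a one-element class $\{e\}$ lies outside $\overline B$, choose $X\ni e$ with $\delta(X)=1$. Every set containing $B\cup X$ has $\delta\ge\delta(B)+1$, while submodularity gives $\delta(B\cup X)\le\delta(B)+1-\delta(B\cap X)$. So $B\cup X$ is closed, $B$ and $X$ are disjoint, and their ranks add. Replace $B$ by $B\cup X$ and repeat.

If this can be done $L$ times, then Lemmas~\ref{l:box} and~\ref{l:crit} and \eqref{e:gain} again give the bound $(1-c)^L$. Otherwise, the final $\overline B$ contains all one-element classes. The reduced subcode $D''$ that vanishes on it has only two-element classes, and $\delta(\supp D'')\ge\alpha n-O(1)$.

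\emph{Step 3.} Let $D''$ have dimension $k$ and $N$ classes. Any $t$ classes have rank at least $2t/3$. By Edmonds' theorem, the classes are covered by two bases. Their intersection $B$ consists of $2k-N\ge(3k-2N)/2\ge\alpha n/3$ classes. Lemma~\ref{l:box} applies to $B$ with $\ell=2$. By \eqref{e:norm}, it bounds the average on $u+D''$ by
\[
\bigl((3+\cos4\theta)/4\bigr)^{b(u)/4},
\]
where $b(u)$ is the number of pairs in $B$ that $u$ does not split.

Each pair in $B$ is either a class of $S$ inside $\supp S_0$, or a union of two one-element classes of $S$. No $u\in x+S_1$ splits a pair of the first kind. If at least half of the pairs $\{e,f\}$ are of the second kind, then by stability the rank of their functionals $e+f$ tends to infinity on $S$, and hence on $S_1$. In either case $b(u)\to\infty$ in probability.

Thus the average on $x+S_1$ is at most $(1-c)^L+o(1)$ in absolute value, and $L$ is arbitrary.
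\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:tool}]
The set $I\cap\supp S_0$ has at least $\dim S_0$ elements. They lie in distinct classes of $S$, all contained in $\supp S_0$. If $t$ of these classes have size at most $2$, then $3\dim S_0-2t\le|\supp S_0|$, so $t\ge\alpha n/2$. Apply Lemma~\ref{l:seed} to these $t$ classes to get $K$ and $D$. Then apply Lemma~\ref{l:coarse} with $\Lambda_0=\supp D$, $Q=2^{4K}$ and $\gamma=1/(80K^2)$ to get $\Lambda$ and $S_1$.

Given $x$ and $y$, Lemma~\ref{l:res} supplies the congruence required by Lemma~\ref{l:coarse}. The resulting vector $u\in x+S$ satisfies the hypotheses of Lemma~\ref{l:llt}.
\end{proof}

\section{Proofs of theorems}\label{s:proofs}

We need one more consequence of the binormal form.

\begin{lemma}\label{l:two}
Let $C$ be an even code of even dimension $k$ and redundancy $d+1$, where $k\ge5d/3+2$. If $C$ has no word of weight $k+2$, then every information set $I$ contains at least $(k-d-2)/2$ disjoint words of weight $2$.
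\end{lemma}

\begin{proof}[\bf Proof]
Call two coordinates equivalent if they coincide or form a word. If $I$ meets at most $d+2$ equivalence classes, we are done. Otherwise, $d+3$ inequivalent elements of $I$ support a subcode of dimension at least $2$, and hence a nonzero word $z$ with $|z|\le2(d+3)/3$. Shortening on $z$ leaves length at least $2d+1$. So Lemma~\ref{l:bin} gives disjoint pairs $p_1,\dots,p_d$ outside $z$ that form a basis of the even vectors modulo $C$.

Choose linear functionals $f_1,\dots,f_d$ that vanish on $C$ and are dual to this basis. Each $f_i$, evaluated on unit vectors, divides $z$ into two parts of even size. Any two elements of $z$ are separated by some $f_i$. Let $P$ be a smallest nonempty part, say for $f_i$, and let $f_j$ separate two of its elements. By minimality, $f_j$ also separates two elements of $z\setminus P$. We obtain pairs $q\subseteq P$ and $q'\subseteq z\setminus P$ on which $f_i=0$ and $f_j=1$.

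The pairs $p_l$ with $l\ne i,j$, together with $q$, form a basis modulo $C$ of the even vectors with $f_i=0$. Choosing one coordinate from each of these $d-1$ pairs therefore reaches every coset that has the parity of $d-1$ and one particular value of $f_i$. Using $q'$ instead of $q$ gives the other value. So the coset of the all-one vector contains a vector of weight $d-1$. Its complement is a word of weight $k+2$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{t:even} and \ref{t:odd}]
The lower bounds follow from \eqref{e:h}, \eqref{e:low1} and \eqref{e:low2}. Put $w=2m$ and
\[
n=\begin{cases}d+w+h(d),&m\text{ even},\\2d+2g+1,&m\text{ odd},\end{cases}
\qquad
g=\begin{cases}1,&d\le3m,\\h(d-1)+1,&d>3m.\end{cases}
\]
Suppose that $\s_{2m}(d)>n$ along a sequence with $m\to\infty$. We may assume that the parity of $m$ and the numbers $h(d)$, $h(d-1)$, $g$ are constant. Passing to a subcode, we get an even code $C$ of length $n$ and redundancy exactly $d+1$ with no word of weight $w$. For either parity of $m$,
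\[
\dim C=n-d-1\ge w+h(d)-1 .
\]
Let $S\subseteq C$ be stable of codimension $o(n)$. Below, $\beta>0$ is a small constant, and the constants implicit in $O(\beta)$ do not depend on $\beta$.

\medskip\noindent
\textbf{Case 1: every subcode of bounded codimension in $S$ contains a weight congruent to $w$ modulo $4$.} This always holds for even $m$. Put $h=h(d)$ and $T=\supp S$, and fix an information set $I$ of $S$.

\emph{Step 1: $S$ has high rate.} We have $3\dim S-|T|\ge2w-d-o(n)$, and $2w-d\ge\varepsilon m$. So Theorem~\ref{t:tool} applies with $S_0=S$. For small $\beta$,
\[
F_\Lambda(0)=|\Lambda|/2\le(d+\beta n)/2+o(n)<w .
\]
Since $C$ has no word of weight $w$, it follows that $F_\Lambda(y)<w$ for all $y\in S_1$. Some $y\in S_1$ contains all but $O(1)$ elements of $I$, so
\begin{equation}\label{e:top}
\dim S-\beta n+|\Lambda|/2\le w+O(1).
\end{equation}
Now $\dim S\ge w-o(n)$ and $\beta$ is arbitrary, so $\dim S=w+o(n)$. Moreover $|\Lambda|/2\le\beta n+o(n)$, and therefore all words of $S_1$ have weight at most $w+\beta n+o(n)$.

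Take the word of $S_1$ that equals $1$ on an information set of $S_1$. Let $t$ be the number of its zeros in $\supp S_1$. Then $|\supp S_1|\le w+t+\beta n+o(n)$, and these $t$ coordinates have columns of size at least $2$. Change each information coordinate independently with probability $p=\sqrt\beta$. Comparing the expected weight with the maximum gives
\[
(1-p)w+2p(1-p)t\le w+\beta n+o(n).
\]
Hence $t\le w/2+O(\sqrt\beta)n$. By stability $|T|=|\supp S_1|+o(n)$, and we conclude that
\begin{equation}\label{e:T}
|T|\le3w/2+o(n).
\end{equation}

\emph{Step 2: the light words lie in a short subcode.} Now let $S_0$ be the subcode that vanishes on all two-element classes of $S$. By \eqref{e:T},
\[
3\dim S_0-|\supp S_0|\ge3\dim S-3|T|/2\ge3w/4-o(n).
\]
Apply Theorem~\ref{t:tool} again. This time it places no splitting condition on $x$. Inequality \eqref{e:top} holds for the new $\Lambda$ by the same argument. By \eqref{e:T} and Lemma~\ref{l:bin} applied on $T$, every coset of the new $S_1$ in $C$ contains both even residues modulo $4$.

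Let $x\in C$ and $|x|\le w-2\beta n$. Then $F_\Lambda(x)\le w$, so $F_\Lambda(y)<w$ throughout $x+S_1$. Choosing $y$ that contains all but $O(1)$ elements of $I$, we get $|x\setminus T|+\dim S-\beta n\le w+O(1)$. Thus
\begin{equation}\label{e:light}
x\in C,\quad|x|\le w-2\beta n\quad\Longrightarrow\quad|x\setminus T|\le2\beta n .
\end{equation}

Fix a small $\beta$, and put $C_0=\{x\in C:|x\setminus T|\le w/4\}$. Adding a word of $S$, we can make any $x\in C_0$ vanish on $I$, after which its weight is at most $3w/4+o(n)$. By \eqref{e:light}, all $x\in C_0$ satisfy $|x\setminus T|\le2\beta n$. So $C_0$ is a subcode containing $S$. A random word covers half of the support on average, so $|\supp C_0|\le|T|+4\beta n\le1.55w$. Lemma~\ref{l:bin}, applied on this support, gives $\dim C_0\le w-2$.

\emph{Step 3: the exact count.} Shorten $C$ on an information set $I_0$ of $C_0$. The resulting even code $C'$ has redundancy $d+1$ and dimension $\dim C-\dim C_0\ge h+1$. By \eqref{e:light}, its nonzero words have weight greater than $w-2\beta n$.

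If $\dim C'\ge h+2$, shorten further to dimension $h+2$. The Plotkin bound gives a nonzero word of weight at most $\rho_{h+2}d+O(1)$, which contradicts \eqref{e:h} for small $\beta$. So $\dim C'=h+1$ and $\dim C_0=w-2$.

The code $C'$ has a nonzero word $x$ with $|x|\le w$. Otherwise, deleting a coordinate would give a code violating \eqref{e:gri}. By Lemma~\ref{l:two}, applied to $C_0$ on its support, $I_0$ contains at least $w/5$ disjoint words of weight $2$. Adding $(w-|x|)/2\le\beta n$ of them to $x$ gives a word of weight $w$, a contradiction.

\medskip\noindent
\textbf{Case 2: $m$ is odd and some subcode of bounded codimension in $S$ is doubly-even.} Replace $S$ by that subcode. Now put $h=h(d-1)$ and $\rho=\rho_{h+1}$. Then $1/2<\rho\le2/3$, and either $g=h+1$ or $g=h=1$. We have $\dim C=d+2g$ and $\dim S=n/2-o(n)$. By \eqref{e:h},
\begin{equation}\label{e:w}
\rho n/2-O(1)\le w\le n/2 .
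\end{equation}

\emph{Step 1: singly-even words are heavy.} We claim that for every $\beta$ and every information set $I$ of $S$ there is a set $\Lambda$ with $|\Lambda\cap I|\le\beta n$ such that
\begin{equation}\label{e:heavy}
F_\Lambda(x)\ge w-\beta n\qquad\text{for all singly-even }x\in C .
\end{equation}

Let $t$ be the number of coordinates outside the two-element classes of $S$. Suppose first that $t/n$ is bounded away from zero. The subcode $S_0$ that vanishes on these classes satisfies $3\dim S_0-|\supp S_0|\ge t/2-o(n)$, so Theorem~\ref{t:tool} applies to every $x$. As $S_1$ is self-orthogonal, its support has size $n-o(n)$. So the average of $F_\Lambda$ on $x+S_1$ is at least $n/2-o(n)\ge w-o(n)$. Theorem~\ref{t:tool} then forces $F_\Lambda(x)>w$ for singly-even $x\in C$.

If $t=o(n)$, take $\Lambda=\emptyset$. Suppose that a singly-even $x\in C$ has $|x|<w-\beta n$, and let it split $r\le|x|$ two-element classes. Take the subcode of $S$ supported on the remaining two-element classes, and keep one coordinate from each. This gives an even code of length $n/2-r-o(n)$ and redundancy $o(n)$. By Lemma~\ref{l:bin}, $x+S$ contains all weights congruent to $2$ modulo $4$ between $r+o(n)$ and $n-r-o(n)$. One of them is $w$, a contradiction. This proves \eqref{e:heavy}.

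\emph{Step 2: the dot product has bounded rank.} On $C$, the function $q(x)=|x|/2\bmod2$ is a quadratic form whose bilinear form is the dot product. Let the latter have rank $2j$. Since $2j\ge2\dim C-n=2g-1$, we have $j\ge g$.

Let $V\subseteq C$ be a nondegenerate subspace of dimension $2i$. For every linear functional $f$ we have $\sum_{v\in V}(-1)^{q(v)+f(v)}=\pm2^i$. Hence $V$ has at least $2^{i-1}(2^i-1)$ singly-even words, and for $f\ne0$ the sum of $(-1)^{f(v)}$ over them is $\pm2^{i-1}$. Therefore
\begin{equation}\label{e:freq}
f=1\text{ on at most a fraction $\rho_i$ of the singly-even words of }V .
\end{equation}

Suppose that $j\ge h+2$. Extend $I$ to an information set of $C$, adding $o(n)$ coordinates. The Gram matrix of its rows is alternating, so it has a nonsingular principal submatrix of order $2h+4$. Let $V$ be spanned by the corresponding rows. By \eqref{e:freq}, the average of $F_\Lambda$ over the singly-even words of $V$ is at most $\rho_{h+2}n/2+\beta n+o(n)$. This contradicts \eqref{e:w} and \eqref{e:heavy} for small $\beta$. So $g\le j\le h+1$.

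Let $R$ be the subcode of doubly-even words in $C\cap C^\perp$. Then $\dim R=n/2-O(1)$, the quotient $R^\perp/R$ is bounded, and $C\subseteq R^\perp$. Adding a word of $R$ to a word of $C$ preserves its weight modulo $4$. We may assume that $S\subseteq R$.

\emph{Step 3: short dual words.} Let $I$ be an information set of $R$, and let $J$ be its complement. A word of $R$ supported in $J$ is zero, so the words of $R^\perp$ supported in $J$ form a bounded space. Hence $J$ differs from an information set of $R$ in $O(1)$ elements. For $e\in J$, let $y_e\in R^\perp$ consist of $e$ and its column.

We claim that for every $\beta$ there are a constant $b$ and a set $J'\subseteq J$ with the following properties. The words $y_e$ with $e\in J'$ have weight at most $b$, each coordinate lies in at most $b$ of them, and
\begin{equation}\label{e:main}
|x\cap(I\cup J')|+|J\setminus J'|/2\ge w-\beta n\qquad\text{for all singly-even }x\in C .
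\end{equation}

The set $I$ consists of an information set of $S$ and $o(n)$ other elements. Apply \eqref{e:heavy} to that information set, with a smaller constant $\beta'$. For any $I_0\subseteq I$, averaging over the span of the rows of $I_0$ in $R$ shows that \eqref{e:heavy} remains true when the union of these rows is added to $\Lambda$.

A random choice gives a constant $b_0$ and a set $I_0$ of size at most $2\beta'n$ that meets all but $\beta'n$ of the columns of size greater than $b_0$. Add to $I_0$ the at most $\beta'n$ elements that lie in more than $b_0/\beta'$ columns of size at most $b_0$. Let $J'$ consist of the coordinates of $J$ that lie outside the enlarged $\Lambda$ and have columns of size at most $b_0$. Then $F_\Lambda(x)$ exceeds the left side of \eqref{e:main} by at most $O(\beta')n$. This proves the claim.

\medskip
If $j=h+1$, then \eqref{e:freq} gives a bounded nonempty set $V_1$ of singly-even words of $C$ on which every linear functional equals $1$ with frequency at most $\rho$.

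Otherwise $j=g=h=1$ and $\rho=2/3$. If $C\cap C^\perp$ contains a singly-even word, we can use it to make two nonorthogonal words of $C$ singly-even. Their sum is then singly-even too, and these three words form such a set $V_1$. This leaves two subcases.

\medskip\noindent
\textbf{Case 2a: a set $V_1$ as above exists.}

\emph{Step 4: almost all coordinates are paired.} For $v\in V_1$, let $v'$ be the word of $v+R$ that vanishes on $I$. For $e\in J$ we have $v'_e=v\cdot y_e$. Averaging \eqref{e:main} over these words and using \eqref{e:w}, we get $|J\setminus J'|=O(\beta)n$ and $w\le\rho n/2+O(\beta)n$. Since $\beta$ is arbitrary, $w=\rho n/2+o(n)$, and \eqref{e:main} gives
\begin{equation}\label{e:min}
|x|\ge w-o(n)\qquad\text{for all singly-even }x\in C .
\end{equation}
The average of $|v'|$ is at most $\rho|J|$, and $V_1$ is bounded. So every $v'$ has weight $w+o(n)$, and for all but $o(n)$ coordinates $e\in J$ the frequency of $v\cdot y_e=1$ is exactly $\rho$. All of this holds for every information set of $R$.

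Fix $\beta$, and apply Step 3 to an information set that differs from $J$ in $O(1)$ elements. We get $n/2-O(\beta)n$ words $c\in R^\perp$ of bounded weight, with each coordinate in boundedly many of them. After discarding $o(n)$ words, each $c$ has the following properties:
\begin{itemize}
\item it has exactly one coordinate in $I$;
\item each of its other coordinates lies in $v'$ with frequency $\rho$;
\item $v'\cdot c=1$ with frequency $\rho$.
\end{itemize}
In particular $|c|\ge2$, and the average of $|v'\cap c|$ is $\rho(|c|-1)$.

Suppose that $|v'\cap c|\le|c|/2$ for all $v\in V_1$. Taking the parity of $|v'\cap c|$ into account,
\[
\rho(|c|-1)\le\begin{cases}
(|c|-1)/2,&|c|\text{ odd},\\
|c|/2-\rho,&|c|\equiv0\pmod4,\\
|c|/2-(1-\rho),&|c|\equiv2\pmod4 .
\end{cases}
\]
As $\rho>1/2$, this forces $|c|=2$. So whenever $|c|\ne2$, adding $c$ lowers the weight of some $v'$.

If a linear number of the words $c$ had $|c|\ne2$, we could select linearly many that are disjoint, lie in one coset of $R$, and lower the weight of the same $v'$. The sum of an even number of them lies in $R$, and adding it to $v'$ would contradict \eqref{e:min}. Since $\beta$ is arbitrary, $R^\perp$ contains at least $n/2-o(n)$ words of weight $2$.

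We may assume that each coset of $R$ in $R^\perp$ contains either $o(n)$ or linearly many words of weight $2$. Let $\Pi$ be the set of such words in the cosets of the second kind. Two pairs in one coset are disjoint, as their sum is doubly-even. The dot product of two pairs depends only on their cosets, so pairs in different cosets are disjoint too. Thus $\Pi$ consists of $n/2-o(n)$ disjoint pairs.

\emph{Step 5: the exact count.} A word $x\in C$ splits all or none of the pairs of $\Pi$ in a given coset. Let $r(x)$ be the total number that it splits. Adding pairs two at a time from one coset, we can reduce $x$ modulo $R$ to weight $r(x)+o(n)$. So \eqref{e:min} gives $r(x)\ge w-o(n)$ for singly-even $x$.

A singly-even word of weight less than $w$ has weight $w-o(n)$, and it vanishes on at least $n/6-o(n)$ pairs. The same operation raises its weight to $w$ in steps of $4$. Hence
\begin{equation}\label{e:exact}
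|x|>w\qquad\text{for all singly-even }x\in C .
\end{equation}

Let $P$ be the span of $\Pi$, and define
\[
L=C\cap P^\perp,\qquad C_0=C\cap(P\cap C)^\perp,\qquad\kappa=\dim P/(P\cap C).
\]
No pair lies in $C$, so $\kappa\ge1$. The words of $L$ have $r(x)=0$, so $L$ is doubly-even and $L+P$ is self-orthogonal. Therefore $\dim L+\kappa\le\lfloor n/2\rfloor=d+g$, that is,
\begin{equation}\label{e:dim}
\dim C/L\ge g+\kappa .
\end{equation}
The space $C_0/L$ embeds in the dual of $P/(P\cap C)$. So its dimension is at most $\kappa$, and $i=\dim C/C_0$ is at least $g$.

If $x\in C\setminus C_0$, then $x\cdot z=1$ for some $z\in P\cap C$. One of $x$ and $x+z$ is singly-even, and both split the same pairs. So $r(x)\ge\rho n/2-o(n)$ throughout $C\setminus C_0$. On the other hand, a pair is split by exactly half of $C\setminus C_0$ if some word of $C_0$ splits it, and by at most a fraction $\rho_i$ otherwise.

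If $\dim C_0/L=\kappa$, then every pair is split by some word of $C_0$. The average of $r(x)$ is then at most $n/4$, which is too small. So $i\ge g+1\ge h+1$. The same average now forces $i=h+1$, and shows that words of $C_0$ split only $o(n)$ pairs, whence $C_0=L$. By \eqref{e:dim}, $\dim C/L=h+1$ and $\kappa=1$. In particular, the sum of any two pairs lies in $C$.

Suppose that $x\in C\setminus L$ has $|x|\le w$. By \eqref{e:exact}, $|x|\le w-2$ and $x$ is doubly-even. It splits some pair $p$ and vanishes on some pair $p'$. Then $x+p+p'$ is a singly-even word of $C$ of weight $|x|+2\le w$, which is impossible. So all words of $C\setminus L$ have weight at least $w+2$.

The code $C+P$ has redundancy $d$. Each of its words $x$ outside $L+P$ splits some pair $p$. The vectors $x$ and $x+p$ have the same weight, and one of them lies in $C\setminus L$. Shorten $C+P$ on an information set of $L+P$, and then delete one more coordinate. We get a code of dimension $h+1$, redundancy $d-1$ and distance at least $w+1$. This contradicts $h=h(d-1)$.

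\medskip\noindent
\textbf{Case 2b: $j=g=h=1$ and $R=C\cap C^\perp$.} Here $n=2d+3$ and $\dim R=d$, so the even words of $R^\perp$ are exactly the words of $C$. Also $w\ge n/3-O(1)$. Fix a singly-even $v\in C$ and a small $\beta$, and take $I$, $J$, $J'$ from Step 3.

Two odd words in the same coset of $R$ have dot product $1$, so they intersect. Hence only $O(1)$ of the $y_e$ with $e\in J'$ are odd. Remove these $e$ from $J'$, which changes \eqref{e:main} by $O(1)$. By \eqref{e:main}, $C$ has no singly-even word of bounded weight. So the remaining $y_e$ and their pairwise sums are doubly-even, and they span a doubly-even code.

Put $a=|J'|$. Let $\lambda$ be the least weight of a vector $x$ on $I\cup J'$ such that $x\cdot y_e=v\cdot y_e$ for all $e\in J'$. Every such vector is the restriction of a word of $v+R$. So \eqref{e:main} gives
\[
\lambda+n/4-a/2\ge w-\beta n-O(1)\ge n/3-\beta n-O(1).
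\]
There is a solution supported on $J'$, so $\lambda$ is at most the number of $e\in J'$ with $v\cdot y_e=1$. In particular $\lambda\le a$. Delsarte's bound gives $\lambda\le(|I|+a)/4$. These inequalities together yield
\[
a=n/6+O(\beta)n,\qquad\lambda=n/6+O(\beta)n,\qquad w=n/3+O(\beta)n .
\]

As long as some $i\in I$ lies in $\mu\ge2$ words $y_e$ that are not yet grouped, put these $\mu$ words into a new group. Start with the solution supported on $J'$, and treat the groups in reverse order. Changing $x_i$ and compensating on $J'$ affects only the group of $i$ and earlier groups. One of the two values of $x_i$ makes the weight on $i$ and on the group's $\mu$ coordinates in $J'$ at most $\lfloor(\mu+1)/2\rfloor\le2\mu/3$. So at most $3(a-\lambda)=O(\beta)n$ words are grouped.

The ungrouped words are disjoint, and each has at least three coordinates in $I$. Since $|I|=n/2+O(1)$, all but $O(\beta)n$ of them have weight $4$. We thus have $n/6-O(\beta)n$ disjoint words $y\in C$ of weight $4$ with $v\cdot y=1$. They cover all but $O(\beta)n$ elements of $I$.

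As $J$ is almost an information set of $R$, some $x\in v+R$ has only $O(1)$ ones in $J$. It meets each of these words $y$ in one or three coordinates, and adding $y$ switches between the two possibilities. So $C$ contains all even weights between $n/6+O(\beta)n$ and $n/2-O(\beta)n$. For small $\beta$ one of them is $w$. This last contradiction completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:sharp}]
Repeat each coordinate of $\F_2^{d/2}$ three times. The resulting code has length $3d/2$ and redundancy $d$, and all its weights are divisible by $3$. So $\s_{2m}(d)>3d/2$.

Suppose that $N(d,2m+1)+2m>3d/2$. Shortening gives a code of length $3d/2-2m$, dimension $d/2-2m$ and distance greater than $2m$. As $m\to\infty$, its rate tends to $\delta/(4+3\delta)$, while its relative distance is at least $2/(4+3\delta)-o(1)$.

By \cite{MRRW}, codes of relative distance $\Delta\le1/2$ have asymptotic rate at most $H\bigl(1/2-\sqrt{\Delta(1-\Delta)}\bigr)$, where $H$ is the binary entropy function. For $\Delta=2/(4+3\delta)$ this is $O(\delta^2\log(1/\delta))$, a contradiction when $\delta$ is small.
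\end{proof}

\end{document}
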